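# Which type theories have adequate and computational encodings in Dedukti?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The logical framework Dedukti checks proofs from other type theories by turning their judgmental equality into rewriting. Felicissimo gave adequate and computational encodings of functional Pure Type Systems, and asked for a single encoding that covers a general definition of type theories. We answer with two theorems.

First, his guarantees cannot all be kept once the theory has a universe and the η law for the unit type or for pairs, as Agda, Rocq and Lean do. If substitution is represented by substitution, every confluent and normalizing rewrite system that validates the equalities of such a theory identifies truth with falsity.

Second, if we only ask that variables be represented by variables, then a type theory can be encoded exactly when its equality of types has a computable complete invariant that commutes with renamings. Normalization by evaluation provides such invariants. One construction gives every theory that has one a finite, orthogonal and strongly normalizing Dedukti theory, in which the normal inhabitants of a translated type are exactly the translations of its terms.

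## 1 Introduction

Dedukti [3] adds rewrite rules to the Edinburgh Logical Framework [16], with the aim of serving as a common checker for proof assistants. The rules let the framework perform the conversions of an encoded system silently, so that translated proofs carry no equality proofs. Type checking is decidable when the rules are finite in number, confluent, terminating and type preserving. A basic question is therefore which type theories can be represented faithfully by rules of this kind.

For functional Pure Type Systems the situation is well understood. Cousineau and Dowek [8] encoded them, and Assaf [2] proved that this encoding is conservative. Felicissimo [10] then gave an encoding that is *adequate*: it is a bijection on well-typed terms and commutes with substitution. He concluded by asking whether one encoding could handle a general definition of type theories, along the lines of [4].

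The obstacle is that the equality of a general type theory is not given by rewriting. Laws such as η for records depend on types, and they have been treated one at a time. Genestier [13] uses a symbol for η-expansion, and Hondet and Blanqui [18] encode proof irrelevance with protected symbols. Blanqui and Vaishnav [6] note that proof irrelevance and η for unit types cannot be encoded directly by standard rewrite rules, and they remove both from Lean proofs by inserting casts. This leaves open whether some other choice of auxiliary symbols and rules would succeed.

The existing general results do not settle the matter. The frameworks of Uemura [23] and Harper [15] represent large classes of type theories, but use typed and undirected equations. The generic metatheory of [11] starts from theories that are already presented by rewriting. Bergstra and Tucker [5] show that every computable data type has a finite confluent and terminating presentation with hidden functions, but their theorem is about closed first-order terms. As we will see, free variables are the source of the difficulty.

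### Our contribution

We first prove an impossibility theorem (Theorem 8). Consider a type theory with a universe, functions, and η for the unit type or for pairs. Take any encoding that commutes with renaming and substitution up to conversion, into any confluent Dedukti theory in which translated types have normal forms. If the encoding preserves equality, then it also identifies types that must remain distinct. The rules may be infinite in number, higher-order and non-left-linear.

We then keep renaming but give up substitution, and obtain an exact characterization (Theorem 26). A type theory has such an encoding if and only if it has a *natural invariant*, that is, a computable normal form for types that commutes with all renamings of variables. The equality rules of the theory can be arbitrary. The encoding has one constant for each family of symbols, represents binders by abstractions, and is a bijection onto normal forms. It applies to Martin-Löf type theory with η for functions and pairs, for which the first theorem forbids an encoding in the style of [10]. In contrast, first-class universe levels with a commutative maximum have no natural invariant.

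The impossibility theorem and the necessity of the invariant rest on a property of all confluent Dedukti theories, which we prove by extending Klop's counterexample [19]. The construction combines weak higher-order abstract syntax [9] with hidden functions [5]. Its main difficulty is that left-linear rules cannot compare two free variables, whereas a normalizer expects well-typed input, and being well typed depends on which variables coincide.

### Outline

Section 2 recalls Dedukti, and Section 3 proves the property of confluent theories. Section 4 defines type theories and their encodings. Section 5 contains the impossibility theorem. Section 6 introduces natural invariants and shows that they are necessary. We build the encoding in Section 7, prove it sound in Section 8, and prove it conservative and adequate in Section 9.

## 2 Dedukti

We use the presentation with arities of [10]. Terms are given by

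$$A,B,M,N ::= x \mid c[\vec M] \mid \mathtt{TYPE} \mid \mathtt{KIND} \mid M\,N \mid \lambda x{:}A.M \mid \Pi x{:}A.B .$$

A *theory* consists of a signature of declarations $c[\Delta]:A$ and a set of rewrite rules. Contexts declare variables $x:A$ with $A:\mathtt{TYPE}$. The typing rules are those of the λΠ-calculus, with the following rules for constants and conversion, where $s\in\{\mathtt{TYPE},\mathtt{KIND}\}$.

- **Cons.** If $c[\Delta]:A$ is declared, $\Delta\vdash A:s$, $\Gamma$ is well formed and $\Gamma\vdash\vec M:\Delta$, then $\Gamma\vdash c[\vec M]:A\{\vec M\}$.
- **Conv.** If $\Gamma\vdash M:A$, $\Gamma\vdash B:s$ and $A\equiv B$, then $\Gamma\vdash M:B$.

Here $\hookrightarrow$ is reduction by β and the rules, and $\equiv$ is the equivalence it generates on untyped terms.

As in the implementations, rules may use higher-order patterns. We read them as rules of a combinatory reduction system [20]. A left-hand side has the form $c[\vec l]\,l'_1\cdots l'_n$. Its metavariables occur as $Z(\vec x)$, with $\vec x$ distinct bound variables, and never as the function part of an application. The term matched by $Z(\vec x)$ may not contain the other variables bound in the pattern. A repeated metavariable must match identical terms. Rules have no free variables, and right-hand sides have no new metavariables.

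Reduction is thus stable under substitution and creates no free variables. We call a theory *confluent* when $\hookrightarrow$ is confluent on all terms, typed or not. This is the hypothesis of the standard metatheory.

**Proposition 1 (Basic properties [10, 21]).** *A confluent theory satisfies weakening, substitution, inversion of typing, uniqueness of types up to $\equiv$, and subject reduction for β. If $\Gamma\vdash M:A$, then $A=\mathtt{KIND}$ or $\Gamma\vdash A:s$.*

*Suppose also that no rule is headed by a type-level constant $\alpha$, and write $a$ for the other constants. Define kinds, type families and objects by*

$$K::=\mathtt{TYPE}\mid\Pi x{:}T.K,\qquad T::=\alpha[\vec O]\mid T\,O\mid\lambda x{:}T.T\mid\Pi x{:}T.T,$$
$$O::=x\mid a[\vec O]\mid O\,O\mid\lambda x{:}T.O .$$

*If $\Gamma\vdash M:A$, then either $M$ is a kind and $A=\mathtt{KIND}$, or $M$ is a type family and $A$ a kind, or $M$ is an object and $A$ a type family.*

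The proofs depend on the rules only through confluence, stability under substitution and head symbols, so they cover higher-order patterns.

## 3 Identifying variables in a confluent theory

Klop [19] showed that the rule $D\,x\,x\hookrightarrow e$ is not confluent together with untyped β. We use his double fixed point to prove a statement about every confluent theory: identifying variables never changes the shape of a normal form.

Fix distinct variables $x,y,g$, and call a term $g\,W$ a *block*. Let $M$ be a term in which $g$ is not free, and let $\mathcal X,\mathcal Y$ be sets of terms. We write $M\langle\mathcal X,\mathcal Y\rangle$ for the set of terms obtained from $M$ by replacing, without capture, each free occurrence of $x$ by a block $g\,W$ with $W\in\mathcal X$, and each free occurrence of $y$ by a block $g\,W$ with $W\in\mathcal Y$. Different occurrences may receive different blocks.

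**Lemma 2 (Blocks are opaque).** *Let $\mathcal X$ and $\mathcal Y$ be disjoint, $N\in M\langle\mathcal X,\mathcal Y\rangle$ and $N\hookrightarrow N'$. Either the step takes place inside the argument of an inserted block, or $M\hookrightarrow M'$ for some $M'$ with $N'\in M'\langle\mathcal X,\mathcal Y\rangle$.*

*Proof.* Suppose that the step is not inside the argument of a block. In a left-hand side, including that of β, the function part of an application is never a metavariable, so it cannot match the free variable $g$. Hence each block of the redex lies entirely within the value of a metavariable.

Replace each maximal block $g\,W$ by $x$ if $W\in\mathcal X$, and by $y$ if $W\in\mathcal Y$. By disjointness, equal values remain equal. No variable bound outside a block occurs in it, so the conditions on bound variables are unchanged. Thus $M$ has a redex of the same rule at the same position. Contracting the redex in $N$ only moves, copies or deletes blocks, which gives the result. ∎

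**Theorem 3 (Lifting of normal forms).** *Consider a confluent theory and a map $\rho$ from variables to variables. If $M\rho$ has normal form $E$, then $M$ has a normal form $E'$, and $E'\rho=E$.*

*Proof.* We first treat $\rho=\{x/y\}$. It suffices to find a reduct $M'$ of $M$ with $M'\{x/y\}=E$, since such an $M'$ is normal. Suppose that there is none. Take fresh variables $g,v,d$, annotate the new abstractions with $\mathtt{TYPE}$, and put

$$\omega_Z=\lambda v.\,M\{g\,Z/x,\ g\,(v\,v)/y\},\qquad C(Z)=\omega_Z\,\omega_Z,$$
$$A=(\lambda d.\,C(d\,d))\,(\lambda d.\,C(d\,d)),\qquad P=E\{g\,A/x\}.$$

We have $A\hookrightarrow C(A)\hookrightarrow M\{g\,A/x,\ g\,C(A)/y\}$. Therefore $A\equiv M\{g\,A/x,\ g\,A/y\}\equiv P$, and so $P\equiv C(P)$. We show that $P$ and $C(P)$ have no common reduct, which contradicts confluence.

Let $\mathcal X$ be the set of reducts of $P$, and let $M'$ range over the reducts of $M$. Let $\Omega$ be the set of terms $\lambda v.N$ with $N\in M'\langle\mathcal X,\{v\,v\}\rangle$. Let $\mathcal Y$ be the least set that contains $\omega_1\,\omega_2$ for all $\omega_1,\omega_2\in\Omega$ and includes every $M'\langle\mathcal X,\mathcal Y\rangle$. Note that $C(P)\in\mathcal Y$.

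**The sets $\mathcal X$ and $\mathcal Y$ are disjoint.** Write $N^\flat$ for $N$ with its maximal blocks replaced by $x$. Apply Lemma 2 to $E$, taking the set of all terms and the empty set. As $E$ is normal, every reduct of $P$ is $E$ with blocks in place of $x$. So $N^\flat=E$ for $N\in\mathcal X$. For $N\in\mathcal Y$, the term $N^\flat$ is either a β-redex or some $M'\{x/y\}$, and neither is $E$.

**The set $\mathcal Y$ is closed under reduction.** The term $v\,v$ is normal, and it is not in $\mathcal X$ because $v$ is not free in $P$. Hence $\Omega$ is closed under reduction, by Lemma 2. We continue by induction on the definition of $\mathcal Y$.

- A step in $\omega_1\,\omega_2$ is either internal, or is the root β-step. The latter gives a member of some $M'\langle\mathcal X,\{\omega_2\,\omega_2\}\rangle\subseteq\mathcal Y$.
- For a member of $M'\langle\mathcal X,\mathcal Y\rangle$ we apply Lemma 2. Steps inside blocks are covered by the closure of $\mathcal X$ and the induction hypothesis.

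This proves the case $\rho=\{x/y\}$. The general case is by induction on the number of free variables of $M$. If $\rho$ is injective on them, we apply its inverse. Otherwise $\rho x=\rho y$ for two of them, so $M\rho=M\{x/y\}\rho$. We apply the induction hypothesis to $M\{x/y\}$, and then the case already proved. ∎

## 4 Type theories

We follow the general definitions of [4, 17], keeping only what we need. A signature has finitely many *families* $c$ of symbols $c_k$, with $k\in\mathbb N$. The index accommodates hierarchies of universes. A family may also consist of a single symbol, and then $k$ is omitted throughout. Each family has an arity $(n_1,\dots,n_r)$, and expressions are

$$e::=x\mid c_k(\vec x_1.e_1,\dots,\vec x_r.e_r),$$

where $\vec x_i$ has length $n_i$. A context $\Gamma$ assigns to distinct variables $x$ expressions $\Gamma(x)$ that mention only earlier variables. A *renaming* $\rho:\Gamma\to\Gamma'$ maps the variables of $\Gamma$ to those of $\Gamma'$ so that $\Gamma'(\rho x)=\Gamma(x)\rho$. It need not be injective.

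Typing judgments have the form $\Gamma\vdash e:K$, where $K$ is an expression or the mark $\mathrm{type}$. We say that $A$ is a *type of* $\Gamma$ when $\Gamma\vdash A:\mathrm{type}$. A *classifier of* $\Gamma$ is a type of $\Gamma$ or the mark $\mathrm{type}$. A context is well formed when each $\Gamma(x)$ is a type of the preceding part.

Each symbol $c_k$ has one rule, computable from $k$. It consists of lists $\Delta_i=x_{i1}{:}A_{i1},\dots,x_{in_i}{:}A_{in_i}$ and of classifiers $K_i$, for $1\le i\le r+1$, with $\Delta_{r+1}$ empty. The $A_{ij}$ and $K_i$ are *schemas*. They may mention the preceding variables of $\Delta_i$ and metavariables for the first $i-1$ arguments. We write $S[\vec e]$ for the instance of a schema $S$. For well-formed $\Gamma$, the typing rules are

$$\frac{x\text{ declared in }\Gamma}{\Gamma\vdash x:\Gamma(x)}\qquad
\frac{\Gamma,\Delta_i[\vec e]\vdash e_i:K_i[\vec e]\quad(1\le i\le r)}{\Gamma\vdash c_k(\vec x_1.e_1,\dots,\vec x_r.e_r):K_{r+1}[\vec e]}\qquad
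\frac{\Gamma\vdash e:A\quad\Gamma\vdash A\simeq B}{\Gamma\vdash e:B}$$

We call them Var, Sym and Conv, and abbreviate the expression in the second by $c_k(\vec e)$.

**Definition 4 (Type theory).** A *type theory* is given by such symbol rules and by arbitrary rules for the judgmental equality $\simeq$, subject to the following conditions.

- **(T1)** Equality of types in $\Gamma$ is an equivalence relation on the set of types of $\Gamma$.
- **(T2)** Renamings between well-formed contexts preserve typing and equality.
- **(T3)** Let $\Gamma$ be well formed and $i\le r+1$. If the first $i-1$ premises of Sym hold, then $\Gamma,\Delta_i[\vec e]$ is well formed and $K_i[\vec e]$ is a classifier of it.

These conditions are instances of the usual structural metatheorems. The definition covers the standard finitary type theories of [17] over such signatures, provided that their symbol rules have no equational premises. Their equality rules may have any premises.

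Call $e$ *well formed* in $\Gamma$ if it is a variable of $\Gamma$, or has the form $c_k(\vec e)$ and satisfies the premises of Sym. Put $\tau(x)=\Gamma(x)$ and $\tau(c_k(\vec e))=K_{r+1}[\vec e]$, and agree that $\mathrm{type}\simeq\mathrm{type}$.

**Lemma 5 (Inversion).** *Let $\Gamma$ be well formed. If $e$ is well formed, then $\tau(e)$ is a classifier of $\Gamma$. Moreover, $\Gamma\vdash e:K$ if and only if $e$ is well formed and $\tau(e)\simeq K$.*

*Proof.* The first claim follows from (T2) and (T3). For the second, a derivation ends with Var or Sym followed by uses of Conv, which (T1) merges into one. ∎

The next definition is deliberately weak, because our negative results quantify over all encodings.

**Definition 6 (Encodings).** An *encoding* computes, for each well-formed $\Gamma$, a Dedukti term $\|A\|_\Gamma$ for each type $A$ and a Dedukti term $[\![t]\!]_\Gamma$ for each well-typed term $t$. Their free variables must be declared in $\Gamma$. The encoding is

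- *natural* if $\|A\rho\|_{\Gamma'}\equiv\|A\|_\Gamma\,\rho$ for every renaming $\rho:\Gamma\to\Gamma'$, and likewise for terms;
- *compositional* if it is natural and, whenever $\Gamma\vdash t:B$, we have $\|A\{t/x\}\|_{\Gamma,\Delta\{t/x\}}\equiv\|A\|_{\Gamma,x:B,\Delta}\{[\![t]\!]_\Gamma/x\}$, and likewise for terms;
- *computational* if $\Gamma\vdash A\simeq B$ is equivalent to $\|A\|_\Gamma\equiv\|B\|_\Gamma$.

The term $\|A\|$ is meant to be the Dedukti type of the inhabitants of $A$. Since a general type theory has no reduction relation, "computational" refers to conversion. The encoding of [10] has all three properties. We do not require $[\![x]\!]=x$, so translations that wrap variables in η-expansion symbols are included.

## 5 Impossibility of compositional encodings

**Assumption 7.** In this section the type theory satisfies the usual substitution and congruence rules. It has function types $A\to B$ with the β law, a closed type $U$, and a type $\mathrm{El}\,X$ for each $X:U$.

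Call a closed term of type $U$ a *small type*. The theory has *η for unit* if there are a small type $W$ and a closed term $\star:\mathrm{El}\,W$ such that $w\simeq\star$ for a variable $w:\mathrm{El}\,W$. It has *η for pairs* if any two small types have a small product, with pairing and projections that satisfy the β laws and $(\pi_1w,\pi_2w)\simeq w$.

The idea of the proof is to pass a value through a long chain of identity functions. By Theorem 3, the normal form has room for only boundedly many of the intermediate types. One of them is therefore ignored, and we can replace it by a type that has an η law.

**Theorem 8 (Collapse).** *Suppose that the type theory has η for unit or for pairs. Consider a compositional encoding in a confluent Dedukti theory such that*

1. *$A\simeq B$ implies $\|A\|\equiv\|B\|$;*
2. *$\|\mathrm{El}(P\,a)\|$ has a normal form, in the context $X:U,\ P:\mathrm{El}\,X\to U,\ a:\mathrm{El}\,X$.*

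*Then for every small type $V$, in the context $Q:\mathrm{El}\,V\to U,\ y:\mathrm{El}\,V,\ y':\mathrm{El}\,V$, we have*
$$\|\mathrm{El}(Q\,y)\|\equiv\|\mathrm{El}(Q\,y')\| .$$

*Proof.* Let $E$ be the normal form in 2, let $m$ be its number of occurrences of free variables, and put $k=m+2$. Writing $X_0=X$, consider the context

$$X_0,\dots,X_k:U,\quad P:\mathrm{El}\,X_0\to U,\quad f_i:\mathrm{El}\,X_i\to\mathrm{El}\,X_{i-1}\ \ (1\le i\le k),\quad a:\mathrm{El}\,X_k$$

and its type $A=\mathrm{El}(P\,(f_1\cdots(f_k\,a)\cdots))$.

Let $\iota$ be the translation of the identity function on $\mathrm{El}\,X$ in the context $X:U$. Let $\varphi$ be the Dedukti substitution that sends every $f_i$ to $\iota$. It is in general ill typed, which does not matter for conversion. Let $\delta$ send every $X_i$ to $X$. By compositionality and 1,

$$\|A\|\varphi\delta=\|A\|\delta\varphi\equiv\|\mathrm{El}(P\,(\mathrm{id}\cdots(\mathrm{id}\ a)\cdots))\|\equiv E .$$

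By Theorem 3, $\|A\|\varphi$ has a normal form $E'$ with $E'\delta=E$. It has only $m$ occurrences of free variables, so some $X_j$ with $1\le j\le k-1$ is absent from it. For a small type $W$, put $A_W=A\{W/X_j\}\delta$. Then

$$\|A_W\|\varphi\equiv\|A\|\varphi\{[\![W]\!]/X_j\}\delta\equiv E'\{[\![W]\!]/X_j\}\delta=E. \tag{1}$$

Write $A_W=C(b(a))$, where $b(a)=f_{j+1}\cdots(f_k\,a)$ has type $\mathrm{El}\,W$.

Suppose that $u(w_1,\dots,w_n):\mathrm{El}\,W$ is a term in variables $w_i:\mathrm{El}\,W$ such that $u(w,\dots,w)\simeq w$. Replace $a$ in the context by $a_1,\dots,a_n:\mathrm{El}\,X$, and put

$$B=C(u(b(a_1),\dots,b(a_n))).$$

Renaming every $a_i$ to $a$ turns $B$ into a type equal to $A_W$. By (1) and Theorem 3, $\|B\|\varphi$ has a normal form $E''$ with

$$E''\{a/a_1,\dots,a/a_n\}=E. \tag{2}$$

**Case η for unit.** Take for $W$ the unit type, $n=0$ and $u=\star$. The variable $a$ is not free in $\|B\|\varphi$, so by (2) it is not free in $E$. Add a variable $a':\mathrm{El}\,X$. Naturality gives $\|\mathrm{El}(P\,a')\|\equiv E\{a'/a\}=E\equiv\|\mathrm{El}(P\,a)\|$. We conclude by substituting $V$ for $X$.

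**Case η for pairs.** Take $n=m+1$. Let $W$ be the $n$-fold product of $V$, and let $u(\vec w)=(\pi_1w_1,\dots,\pi_nw_n)$. By (2), some $a_i$ is absent from $E''$.

Now substitute $[\![W]\!]$ for $X$. By compositionality, $\iota\{[\![W]\!]/X\}$ is convertible to the translation of the identity on $\mathrm{El}\,W$. Hence, in the context $P:\mathrm{El}\,W\to U,\ \vec a:\mathrm{El}\,W$,

$$E''\{[\![W]\!]/X\}\equiv\|B\{W/X\}\{\mathrm{id}/\vec f\}\|\equiv\|\mathrm{El}(P\,u(\vec a))\| .$$

The left-hand side does not contain $a_i$. By naturality, the translation of $\mathrm{El}(P\,u(\vec a))$ is therefore unchanged up to conversion when $a_i$ is renamed to a new variable $a':\mathrm{El}\,W$.

Finally, add $Q,y,y'$ at the front of the context. Substitute $\lambda w.\,Q\,(\pi_iw)$ for $P$, the tuple $(y,\dots,y)$ for each $a_l$, and the tuple $(y',\dots,y')$ for $a'$. The two types become equal to $\mathrm{El}(Q\,y)$ and $\mathrm{El}(Q\,y')$, and their translations remain convertible. ∎

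**Corollary 9 (Inconsistency).** *Suppose moreover that the type theory has a small type of Booleans that can be eliminated into $U$. Then $\|\mathrm{El}\,V_1\|\equiv\|\mathrm{El}\,V_2\|$ for all small types $V_1,V_2$. If the encoding preserves typing, the translation of every small type is inhabited, including that of an empty type.*

*Proof.* Take the Booleans for $V$. Substitute the two Booleans for $y,y'$, and the function sending them to $V_1,V_2$ for $Q$. For the last claim, take $V_1=V$ and apply Conv to the translation of a Boolean. ∎

These proofs use only the operations of Assumption 7, and not the format of rules in Section 4. They apply equally to universes à la Russell, where $\mathrm{El}\,X=X$, and to unannotated applications. They therefore cover the records of Agda, the primitive records of Rocq and the structures of Lean.

## 6 Natural invariants

We now turn to natural encodings. A *word* is a finite sequence of variables and natural numbers. We call the numbers *letters*, and write $\varepsilon$ for the empty word. Maps between variables act on words entry by entry.

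**Definition 10 (Natural invariant).** A *natural invariant* computes, for each well-formed $\Gamma$ and each type $A$ of $\Gamma$, a word $N_\Gamma(A)$ whose variables are in $\Gamma$, such that

- **(N1)** $\Gamma\vdash A\simeq B$ if and only if $N_\Gamma(A)=N_\Gamma(B)$;
- **(N2)** $N_{\Gamma'}(A\rho)=N_\Gamma(A)\rho$ for every renaming $\rho:\Gamma\to\Gamma'$ between well-formed contexts.

### 6.1 Necessity

**Theorem 11 (Necessity).** *Suppose that a type theory has a natural and computational encoding in a finite confluent Dedukti theory, and that every $\|A\|_\Gamma$ has a normal form. Then it has a natural invariant.*

*Proof.* Let $N_\Gamma(A)$ be the normal form of $\|A\|_\Gamma$, written in prefix notation with de Bruijn indices for the bound variables. It is computable by enumerating reducts. Confluence gives (N1). For (N2), naturality shows that $\|A\|_\Gamma\,\rho$ has the same normal form as $\|A\rho\|_{\Gamma'}$. By Theorem 3, this is the image under $\rho$ of the normal form of $\|A\|_\Gamma$. ∎

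**Example 12.** Suppose that every type is equal to a unique normal form, that this normal form is computable, and that normal forms are closed under renaming. Printing the normal form then gives a natural invariant. The η-long β-normal forms produced by normalization by evaluation are of this kind [7, 14]. In particular, [14] taken without modalities covers dependent products and sums with η, Booleans, identity types and a universe.

**Example 13.** Suppose that there is a closed type of levels with a commutative operation $\sqcup$, and a type $U_l$ for each level $l$. In the context of two levels $l,l'$, the word $N(U_{l\sqcup l'})$ is fixed by exchanging $l$ and $l'$. It thus contains no variable, which forces $U_{l\sqcup l'}\simeq U_{l_1\sqcup l_2}$ for all level variables. So first-class levels, as in Agda, have no natural invariant. They need a further mechanism, such as the rewriting modulo equations used in [13].

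### 6.2 Computing without comparing variables

From here until Theorem 26 we fix a type theory with a natural invariant $N$. We extend $N$ to classifiers by putting $N_\Gamma(\mathrm{type})=\varepsilon$ and prefixing all other values with a letter.

The *shape* of a word is obtained by replacing its variables by blanks. A *natural function* is a total computable function $F$ on words such that $F(w\rho)=F(w)\rho$ for every map $\rho$ between variables.

Such an $F$ is determined by its values on words without repeated variables, and it introduces no new variables. It therefore amounts to computing, from the shape of $w$ alone, a *template* for $F(w)$. This is a list in which each entry is a letter or the position of a variable of $w$. Conversely, every computable assignment of templates defines a natural function. This description is familiar from the theory of containers [1].

Let $u^+$ be the word $u$ with each letter increased by one. We represent tuples and binders by

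$$u*v=u^+\,0\,v,\qquad\langle u_1,\dots,u_n\rangle=u_1*(\cdots*(u_n*\varepsilon)),$$
$$[x]u=u^+\text{ with }x\text{ replaced by }0 .$$

The *code* $\ulcorner e\urcorner_\Gamma$ is $e$ in prefix notation, with de Bruijn indices for the bound variables. Each free variable $x$ is written as $x$ followed by its *annotation* $\ulcorner\Gamma(x)\urcorner_\Gamma$, much as in the context-free syntax of [17]. The code of $\mathrm{type}$ is a reserved letter. Codes commute with renamings, and parsing a code depends only on its shape.

**Lemma 14 (Instantiation).** *Let $S$ be a schema $A_{ij}$ or $K_i$ of a family $c$, and let $x_{i1},\dots,x_{ip}$ be the variables of $\Delta_i$ that precede it. There are natural functions $\mathrm{inst}_S$ and $\mathrm{inst}_c$ such that*

$$\mathrm{inst}_S\langle 0^k,[\vec x_1]\ulcorner e_1\urcorner,\dots,[\vec x_{i-1}]\ulcorner e_{i-1}\urcorner,\ulcorner x_{i1}\urcorner,\dots,\ulcorner x_{ip}\urcorner\rangle=\ulcorner S[\vec e]\urcorner,$$
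$$\mathrm{inst}_c\langle 0^k,[\vec x_1]\ulcorner e_1\urcorner,\dots,[\vec x_r]\ulcorner e_r\urcorner\rangle=\ulcorner c_k(\vec e)\urcorner .$$

*Here $e_l$ is coded in $\Gamma,\Delta_l[\vec e]$, the $x_{ij}$ and $S[\vec e]$ are coded in $\Gamma,\Delta_i[\vec e]$, and $c_k(\vec e)$ is coded in $\Gamma$.*

*Proof.* Parse the input and discard the annotations of the abstracted variables. Then compute the schema from $k$, instantiate it and print the result. Return $\varepsilon$ if parsing fails. Abstracted variables are recognized by their letters. The other variables are only copied, together with their annotations, so the template depends only on the shape. ∎

The invariant is harder to turn into a natural function. It is defined only on well-typed input, and making all the variables of a code distinct usually destroys typability. We recover just those identifications that typing forces.

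**Theorem 15 (Total invariant).** *There is a natural function $\mathrm{norm}$ such that $\mathrm{norm}(\ulcorner K\urcorner_\Gamma)=N_\Gamma(K)$ for every well-formed $\Gamma$ and every classifier $K$ of $\Gamma$.*

*Proof.* Call these codes $\ulcorner K\urcorner_\Gamma$ *valid*, and call $\rho$ a *solution* of a word $u$ if $u\rho$ is valid. We describe a terminating procedure that does one of three things on input $u$:

- it accepts, and returns $\Gamma,K$ showing that $u$ is valid;
- it rejects, and then $u$ has no solution;
- it returns two distinct variables of $u$ that every solution identifies.

A *conflict* is a pair of distinct words that every solution makes equal. These words may contain auxiliary variables besides those of $u$. We extend solutions by sending the auxiliary variables to distinct fresh ones. On finding a conflict, the procedure looks at the first position where the two words differ. If both have a variable of $u$ there, it returns these two variables. Otherwise it rejects. Both outcomes are correct.

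**Step 1: recovering a context.** Reject if $u$ does not have the shape of a code. If two occurrences of one variable have different annotations, these annotations form a conflict. Otherwise, list the variables of $u$ by increasing length of annotation. A variable that occurs in the annotation of $x$ has a shorter annotation than $x$. We thus obtain a context $\Gamma$, not necessarily well formed, with $u=\ulcorner K\urcorner_\Gamma$. If $u\rho=\ulcorner K'\urcorner_{\Gamma'}$, then $\rho$ is a renaming $\Gamma\to\Gamma'$ and $K'=K\rho$.

**Step 2: type checking.** Check in turn that each $\Gamma(x)$ is a type of the preceding part of $\Gamma$, and that $K$ is a classifier of $\Gamma$. To check an expression $e$ against $K_0$, first check its premises from left to right, and then compare $N(\tau(e))$ with $N(K_0)$.

Each comparison takes place in a context $\Gamma_0,\Theta$, where $\Gamma_0$ is a prefix of $\Gamma$ and $\Theta$ declares the bound variables crossed so far. As long as no comparison has failed, (T3) and Lemma 5 ensure that this context is well formed and that $\tau(e)$ and $K_0$ are classifiers of it. So $N$ is called only where it is defined. If no comparison fails, accept.

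Otherwise, consider the first failure, and let $\rho:\Gamma\to\Gamma'$ be a solution. It sends each $\Gamma(x)$ to a type of $\Gamma'$, and $K$ to a classifier of $\Gamma'$. Repeated use of Lemma 5 gives $\Gamma',\Theta\rho\vdash e\rho:K_0\rho$, and hence $\tau(e)\rho=\tau(e\rho)\simeq K_0\rho$. By (N1) and (N2), $N(\tau(e))\rho=N(K_0)\rho$. So the two words compared form a conflict.

We can now define $\mathrm{norm}(w)$. Start from a fixed word $u$ that has the shape of $w$ and no repeated variable. While the procedure returns two variables, identify them in $u$. This terminates, because the number of variables decreases. On rejection, return $\varepsilon$. On acceptance with $\Gamma,K$, return $N_\Gamma(K)$, with each variable replaced by the entry of $w$ at the position of its first occurrence in $u$.

The template depends only on the shape of $w$, so $\mathrm{norm}$ is natural. Suppose that $w=\ulcorner K'\urcorner_{\Gamma'}$ is valid. Then $w=u\rho$ for some solution $\rho$ at every round, so the run ends in acceptance. The result is $N_\Gamma(K)\rho=N_{\Gamma'}(K')$, by (N2). ∎

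## 7 Encoding type theories in Dedukti

We build the Dedukti theory in four stages. In rules, italic letters not bound by a $\lambda$ are metavariables.

**Data.** We declare types $\mathsf{nat},\mathsf{idx},\mathsf{word}$, and type families $\mathsf{var}[a{:}\mathsf{word}]$ and $\mathsf{el}[a{:}\mathsf{word}]$. The type $\mathsf{nat}$ has constructors $\mathsf z,\mathsf s$. The type $\mathsf{idx}$ of symbol indices has constructors $\mathsf{zero},\mathsf{succ}$, and we write $\bar k$ for its numerals. The constructors of $\mathsf{word}$ are

$$\mathsf{nil},\qquad\mathsf{ltr}[n{:}\mathsf{nat};\,w{:}\mathsf{word}],\qquad\mathsf{at}[a{:}\mathsf{word};\,x{:}\mathsf{var}[a];\,w{:}\mathsf{word}].$$

A word $w$ with variables in $\Gamma$ is represented by a list $\underline w$ that ends in $\mathsf{nil}$. A letter $n$ gives an entry $\mathsf{ltr}[\mathsf s^n\mathsf z,-]$, and a variable $x$ gives an entry $\mathsf{at}[\underline{\ulcorner\Gamma(x)\urcorner},x,-]$. This is a definition by recursion on $\Gamma$.

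**Numerical functions.** We will need finitely many total computable functions on $\mathbb N$. A primitive recursive function is implemented by orienting its defining equations. For any other $f$, simulating a machine for $k$ steps gives a primitive recursive $t$ and a total $h$ such that $t(\vec n,k)=0$ for $k<h(\vec n)$, and $t(\vec n,k)=f(\vec n)+1$ otherwise. We add

$$\mathsf f[\vec n]\hookrightarrow\mathsf{find}_f[\vec n,\mathsf z,\mathsf z],\qquad\mathsf{find}_f[\vec n,k,\mathsf s\,r]\hookrightarrow r,$$
$$\mathsf{find}_f[\vec n,k,\mathsf z]\hookrightarrow\mathsf{find}_f[\vec n,\mathsf s\,k,\mathsf t[\vec n,\mathsf s\,k]].$$

**Functions on words.** The following constants have the evident non-dependent declarations. The constant $\mathsf{shape}$ returns a $\mathsf{nat}$ and the others return a $\mathsf{word}$. The constant $\mathsf{pr}$ implements $(a,b)\mapsto2^a3^b$.

$$\begin{aligned}
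\mathsf{num}[\mathsf{zero}]&\hookrightarrow\mathsf{nil}&\mathsf{num}[\mathsf{succ}\,k]&\hookrightarrow\mathsf{ltr}[\mathsf z,\mathsf{num}[k]]\\
\mathsf{pair}[\mathsf{nil},v]&\hookrightarrow\mathsf{ltr}[\mathsf z,v]&\mathsf{shape}[\mathsf{nil}]&\hookrightarrow\mathsf z\\
\mathsf{pair}[\mathsf{ltr}[n,u],v]&\hookrightarrow\mathsf{ltr}[\mathsf s\,n,\mathsf{pair}[u,v]]&\mathsf{shape}[\mathsf{ltr}[n,u]]&\hookrightarrow\mathsf{pr}[\mathsf s\,n,\mathsf{shape}[u]]\\
\mathsf{pair}[\mathsf{at}[a,x,u],v]&\hookrightarrow\mathsf{at}[a,x,\mathsf{pair}[u,v]]&\mathsf{shape}[\mathsf{at}[a,x,u]]&\hookrightarrow\mathsf{pr}[\mathsf z,\mathsf{shape}[u]]\\
\mathsf{pick}[\mathsf z,\mathsf{ltr}[n,u],v]&\hookrightarrow\mathsf{ltr}[n,v]&\mathsf{pick}[\mathsf s\,i,\mathsf{ltr}[n,u],v]&\hookrightarrow\mathsf{pick}[i,u,v]\\
\mathsf{pick}[\mathsf z,\mathsf{at}[a,x,u],v]&\hookrightarrow\mathsf{at}[a,x,v]&\mathsf{pick}[\mathsf s\,i,\mathsf{at}[a,x,u],v]&\hookrightarrow\mathsf{pick}[i,u,v]
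\end{aligned}$$

We use $\langle\cdots\rangle$ also for Dedukti tuples built with $\mathsf{pair}$ and $\mathsf{nil}$.

Let $F$ be one of the finitely many functions $\mathrm{inst}_S$, $\mathrm{inst}_c$ and $\mathrm{norm}$. Its template is described by three total computable functions. If $n$ is the number of a shape, $\mathrm{len}_F(n)$ is the length of its template. Consider the entry that is followed by exactly $i$ others. If it is a position $p\ge1$, then $\mathrm{pos}_F(n,i)=p$. If it is a letter, then $\mathrm{pos}_F(n,i)=0$ and $\mathrm{val}_F(n,i)$ is this letter. All unspecified values are $0$. We add

$$\mathsf F[w]\hookrightarrow\mathsf{out}_F[\mathsf{len}_F[\mathsf{shape}[w]],w],\qquad\mathsf{out}_F[\mathsf z,w]\hookrightarrow\mathsf{nil},$$
$$\mathsf{out}_F[\mathsf s\,i,w]\hookrightarrow\mathsf{pick}\big[\mathsf{pos}_F[\mathsf{shape}[w],i],\ \mathsf{ltr}[\mathsf{val}_F[\mathsf{shape}[w],i],w],\ \mathsf{out}_F[i,w]\big].$$

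Binders are handled by $\mathsf{abs}[a{:}\mathsf{word};\,f{:}\mathsf{var}[a]\to\mathsf{word}]:\mathsf{word}$. This is our only use of higher-order matching. Note that $n,b,y$ below match only terms that do not contain $x$.

$$\begin{aligned}
\mathsf{abs}[a,\lambda x{:}T.\,\mathsf{nil}]&\hookrightarrow\mathsf{nil}\\
\mathsf{abs}[a,\lambda x{:}T.\,\mathsf{ltr}[n,W(x)]]&\hookrightarrow\mathsf{ltr}[\mathsf s\,n,\mathsf{abs}[a,\lambda x{:}T.W(x)]]\\
\mathsf{abs}[a,\lambda x{:}T.\,\mathsf{at}[B(x),x,W(x)]]&\hookrightarrow\mathsf{ltr}[\mathsf z,\mathsf{abs}[a,\lambda x{:}T.W(x)]]\\
\mathsf{abs}[a,\lambda x{:}T.\,\mathsf{at}[b,y,W(x)]]&\hookrightarrow\mathsf{at}[b,y,\mathsf{abs}[a,\lambda x{:}T.W(x)]]
\end{aligned}$$

**Syntax.** A variable will live in $\mathsf{var}$, indexed by the code of its declared type. An expression will live in $\mathsf{el}$, indexed by the invariant of its classifier. The constant $\mathsf{use}$ turns a variable into an expression, and $\mathsf{quote}$ recovers the code of an expression.

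$$\mathsf{use}[a{:}\mathsf{word};\,x{:}\mathsf{var}[a]]:\mathsf{el}[\mathsf{norm}[a]],\qquad\mathsf{quote}[a{:}\mathsf{word};\,t{:}\mathsf{el}[a]]:\mathsf{word},$$
$$\mathsf{quote}[b,\mathsf{use}[a,x]]\hookrightarrow\mathsf{at}[a,x,a].$$

For a family $c$ of arity $(n_1,\dots,n_r)$, we define terms in the variables $k,m_1,\dots,m_r$ by recursion on $i\le r+1$, and then on $j\le n_i$. The term $q_i$ is defined only for $i\le r$.

$$\begin{aligned}
\alpha_{ij}&=\mathsf{inst}_{A_{ij}}[\langle\mathsf{num}[k],q_1,\dots,q_{i-1},v_{i1},\dots,v_{i,j-1}\rangle]\\
v_{ij}&=\mathsf{at}[\alpha_{ij},x_{ij},\alpha_{ij}]\\
\kappa_i&=\mathsf{norm}[\mathsf{inst}_{K_i}[\langle\mathsf{num}[k],q_1,\dots,q_{i-1},v_{i1},\dots,v_{in_i}\rangle]]\\
T_i&=\Pi x_{i1}{:}\mathsf{var}[\alpha_{i1}]\cdots\Pi x_{in_i}{:}\mathsf{var}[\alpha_{in_i}].\ \mathsf{el}[\kappa_i]\\
q_i&=\mathsf{abs}[\alpha_{i1},\lambda x_{i1}.\cdots\mathsf{abs}[\alpha_{in_i},\lambda x_{in_i}.\,\mathsf{quote}[\kappa_i,m_i\,\vec x_i]]\cdots]
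\end{aligned}$$

In $q_i$, the binder $x_{ij}$ is annotated with $\mathsf{var}[\alpha_{ij}]$. We complete the theory with one constant and one rule for each family:

$$\mathsf c[k{:}\mathsf{idx};\,m_1{:}T_1;\dots;m_r{:}T_r]:T_{r+1},$$
$$\mathsf{quote}[b,\mathsf c[k,\vec m]]\hookrightarrow\mathsf{inst}_c[\langle\mathsf{num}[k],q_1,\dots,q_r\rangle].$$

The context $[\![\Gamma]\!]$ declares each variable $x$ of $\Gamma$ with type $\mathsf{var}[\underline{\ulcorner\Gamma(x)\urcorner}]$. Classifiers and well-formed expressions are translated by

$$\|K\|_\Gamma=\mathsf{el}[\underline{N_\Gamma(K)}],\qquad[\![x]\!]_\Gamma=\mathsf{use}[\underline{\ulcorner\Gamma(x)\urcorner},x],\qquad[\![c_k(\vec e)]\!]_\Gamma=\mathsf c[\bar k,M_1,\dots,M_r],$$

where $M_i=\lambda[\![\Delta_i[\vec e]]\!].\,[\![e_i]\!]_{\Gamma,\Delta_i[\vec e]}$.

For example, consider the symbol $\Pi(A,x.B)$, and write $\mathsf{ty}$ for $\|\mathrm{type}\|$. On translated arguments, its declaration behaves as

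$$\mathsf{Pi}[m_1:\mathsf{ty};\ m_2:\mathsf{var}[\mathsf{quote}[\mathsf{nil},m_1]]\to\mathsf{ty}]:\mathsf{ty}.$$

Variables and expressions have different Dedukti types. Substitution in the encoded theory is therefore performed by the rules for $\mathsf{inst}$, rather than by β. This is how the encoding escapes Theorem 8.

## 8 Soundness

### 8.1 Properties of the Dedukti theory

**Proposition 16 (Confluence).** *The theory is finite, its signature is well formed, and its rules together with β are orthogonal. In particular it is confluent.*

*Proof.* There are finitely many families, and each needs finitely many rules. By induction on $i$ and $j$, the terms $\alpha_{ij},v_{ij},\kappa_i,q_i$ have type $\mathsf{word}$ and $T_i$ has type $\mathtt{TYPE}$, without any use of conversion.

The rules are left-linear. Below the root, their left-hand sides contain no application and no constant that heads a rule. Two rules with the same head require different constructors somewhere, except for the last two rules of $\mathsf{abs}$. These have no common instance, because $y$ cannot match $x$. Finally, orthogonal combinatory reduction systems are confluent [20]. ∎

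We write SN for "strongly normalizing for $\hookrightarrow$", and $M{\downarrow}$ for the normal form of $M$.

**Lemma 17 (Constants preserve normalization).** *If the terms $\vec M$ are SN, whether typed or not, then so is $f[\vec M]$ for every constant $f$.*

*Proof.* Rank the constants so that the rules of $f$ mention, on their right-hand sides, only $f$ and constants of lower rank. We will define a number $\mu_f(\vec M)$ that depends only on the normal forms of the arguments and decreases in recursive calls.

We argue by induction on the rank of $f$, then on $\mu_f(\vec M)$, and then on the sum of the lengths of the longest reductions from the $M_i$. A step inside an argument decreases the last quantity.

After a step at the root, we show that all subterms of the instantiated right-hand side are SN, starting from the leaves. Values of metavariables are subterms of the arguments, so they are SN. If $M$ is SN and $x$ is fresh, then $M\,x$ is SN, since a β-step at its root only renames the body of a reduct of $M$. This covers the terms $m_i\,\vec x_i$. An abstraction with SN components is SN. Constants of lower rank and recursive calls are covered by the induction hypothesis.

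It remains to define $\mu_f$. We take $0$ when $f$ is not recursive.

**Case $f$ is not a $\mathsf{find}$ constant.** We count the occurrences of constants in the normal form of the argument on which $f$ recurses. Every recursive call removes a constructor from this argument, and that constructor persists in the normal form. For $\mathsf{quote}$, we also use that $(M\,\vec x){\downarrow}$ has no more constants than $M{\downarrow}$ when the $\vec x$ are fresh.

**Case $f$ is a $\mathsf{find}$ constant.** Give each term $M$ a value $\nu(M)\in\mathbb N$, by interpreting $\mathsf z$, $\mathsf s$ and the primitive recursive constants as intended, and any term with another root as $0$. Let $\vec N$ be normal. Every reduct of $\mathsf t[\vec N]$ consists of these constants on top of normal terms. So only primitive recursive rules fire, and they preserve $\nu$.

For arguments $\vec N,K,B$, put $\vec n=\nu(\vec N{\downarrow})$ and $k=\nu(K{\downarrow})$. Let $\mu=1+\max(0,h(\vec n)-k)$ if $B{\downarrow}=\mathsf z$, and $\mu=0$ otherwise. A recursive call is made only when $B=\mathsf z$, and its arguments are $\vec N,\mathsf s\,K,\mathsf t[\vec N,\mathsf s\,K]$. If the last one normalizes to $\mathsf z$, then $t(\vec n,k+1)=0$, so $k+1<h(\vec n)$ and $\mu$ decreases by one. Otherwise $\mu$ drops to $0$. ∎

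**Theorem 18 (Strong normalization).** *Every term that is well typed in some Dedukti context is SN.*

*Proof.* As in [10, 16], we erase kinds and type families to simple types:

$$\mathrm{sk}(\mathtt{TYPE})=\mathrm{sk}(\mathtt{KIND})=\mathrm{sk}(\alpha[\vec M])=o,\qquad\mathrm{sk}(\Pi x{:}A.B)=\mathrm{sk}(A)\to\mathrm{sk}(B),$$
$$\mathrm{sk}(B\,N)=\mathrm{sk}(\lambda x{:}A.B)=\mathrm{sk}(B).$$

No rule is headed by a type-level constant, so $\mathrm{sk}$ is invariant under substitution and reduction. By confluence, convertible types have the same erasure.

We apply Tait's method [22]. Let $R_o$ be the set of SN terms, and let $R_{\sigma\to\tau}=\{M\mid M\,N\in R_\tau\text{ for all }N\in R_\sigma\}$. Only β rewrites an application at its root, so the usual induction on $\sigma$ gives three facts:

- the members of $R_\sigma$ are SN;
- $x\,\vec N\in R_\sigma$ when the $\vec N$ are SN;
- $(\lambda x{:}A.M)\,N\,\vec P\in R_\sigma$ when $A,N$ are SN and $M\{N/x\}\,\vec P\in R_\sigma$.

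Suppose that $\Gamma\vdash M:A$ and that $\theta(x)\in R_{\mathrm{sk}(\Gamma(x))}$ for each $x$. We show $M\theta\in R_{\mathrm{sk}(A)}$ by induction on the derivation. The rule Conv preserves the erasure. For Cons, the result type of every constant erases to $o$, so Lemma 17 applies. A product is SN when its components are. An abstraction is handled by the third fact, its annotation being SN by the induction hypothesis. The other cases are immediate. We conclude by taking the identity for $\theta$. ∎

**Proposition 19 (Subject reduction).** *If $\Gamma\vdash M:A$ and $M\hookrightarrow M'$, then $\Gamma\vdash M':A$.*

*Proof.* We first prove strengthening. Suppose that $\Gamma,x{:}T,\Gamma'\vdash M:A$, that $\Gamma,\Gamma'$ is well formed, and that $x$ is not free in $M$. We claim that $\Gamma,\Gamma'\vdash M:A'$ for some $A'\equiv A$.

We use induction on $M$ and inversion. In each case we reapply the typing rule, using Conv with an expected type that is already well formed in the smaller context. For an application, we need the type found for the function to β-reduce to a product. It does so because it is SN and convertible to a product, and no rule is headed by a type-level constant. This product is well formed by subject reduction for β.

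For the proposition, it suffices as usual to consider a rule applied at the root. For the rules not headed by $\mathsf{abs}$, inversion gives the metavariables the types prescribed by the signature. Under these types, the right-hand side has the same type as the left-hand side, namely $\mathsf{nat}$ or $\mathsf{word}$.

For $\mathsf{abs}$, inversion gives $T\equiv\mathsf{var}[a]$. In the context $\Gamma,x{:}T$ it also gives $W(x):\mathsf{word}$ and, where they occur, $n:\mathsf{nat}$, $b:\mathsf{word}$ and $y:\mathsf{var}[b]$. The last three terms do not contain $x$, so they have these types in $\Gamma$ by strengthening. Hence the right-hand side has type $\mathsf{word}$. ∎

### 8.2 Preservation of typing

By induction on $\Gamma$, the context $[\![\Gamma]\!]$ is well formed, and each $\underline w$ is a normal term of type $\mathsf{word}$ in it. The map $w\mapsto\underline w$ is injective and commutes with renamings.

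**Lemma 20 (Computation on words).** *We have $\mathsf{num}[\bar k]\hookrightarrow^*\underline{0^k}$, $\mathsf{pair}[\underline u,\underline v]\hookrightarrow^*\underline{u*v}$ and $\mathsf F[\underline w]\hookrightarrow^*\underline{F(w)}$. If $x$ is the last variable of the context, then $\mathsf{abs}[a,\lambda x{:}T.\underline w]\hookrightarrow^*\underline{[x]w}$.*

*Proof.* For $\mathsf F$, an induction on $i$ shows that $\mathsf{out}_F[\mathsf s^i\mathsf z,\underline w]$ computes the last $i$ entries of $F(w)$. The other claims follow by induction on $k$, $u$ and $w$. For $\mathsf{abs}$, note that $x$ occurs in no annotation of a variable of the context. So the fourth rule applies to every variable other than $x$. ∎

**Lemma 21 (Quotation).** *Let $\Gamma$ be well formed.*

1. *If $e$ is well formed, then $\mathsf{quote}[b,[\![e]\!]]\hookrightarrow^*\underline{\ulcorner e\urcorner}$ for every $b$.*
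2. *Let $i\le r+1$, and let $e_1,\dots,e_{i-1}$ satisfy the first $i-1$ premises of the rule for $c_k$. Let $\theta$ send $k$ to $\bar k$, and $m_l$ to $\lambda[\![\Delta_l[\vec e]]\!].[\![e_l]\!]$ for $l<i$. Then*
$$T_i\theta\hookrightarrow^*\Pi[\![\Delta_i[\vec e]]\!].\,\|K_i[\vec e]\| .$$

*Proof.* In the situation of 2, suppose that 1 holds for $e_1,\dots,e_{i-1}$. By induction on $l\le i$ and then on $j$, Lemmas 14 and 20 give

$$\alpha_{lj}\theta\hookrightarrow^*\underline{\ulcorner A_{lj}[\vec e]\urcorner},\qquad v_{lj}\theta\hookrightarrow^*\underline{\ulcorner x_{lj}\urcorner},\qquad q_l\theta\hookrightarrow^*\underline{[\vec x_l]\ulcorner e_l\urcorner}\quad(l<i).$$

For $q_l$, we β-reduce $(m_l\theta)\,\vec x_l$ to $[\![e_l]\!]$, apply 1, and evaluate the calls to $\mathsf{abs}$ from the inside out. By (T3) and Theorem 15, we then have $\kappa_i\theta\hookrightarrow^*\underline{N(K_i[\vec e])}$. So 2 follows from 1.

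We prove 1 by induction on $e$. For a variable, it is the rule for $\mathsf{quote}$ on $\mathsf{use}$. For $c_k(\vec e)$, we apply the rule for $\mathsf{quote}$ on $\mathsf c$, the reductions above with $i=r+1$, and Lemma 14. ∎

**Theorem 22 (Soundness).** *If $\Gamma\vdash e:K$ in the type theory, then $[\![\Gamma]\!]\vdash[\![e]\!]:\|K\|$ in Dedukti.*

*Proof.* By induction on the derivation.

**Case Var.** The term $[\![x]\!]$ has type $\mathsf{el}[\mathsf{norm}[\underline{\ulcorner\Gamma(x)\urcorner}]]$. This reduces to $\|\Gamma(x)\|$, by Theorem 15 and Lemma 20.

**Case Sym.** The induction hypothesis gives $M_i:\Pi[\![\Delta_i[\vec e]]\!].\|K_i[\vec e]\|$. Taking $i=1,\dots,r$ in order, $T_i\theta$ is well formed by substitution, and $M_i:T_i\theta$ by Lemma 21 and Conv. Thus $\mathsf c[\bar k,\vec M]$ has type $T_{r+1}\theta$, which reduces to $\|K_{r+1}[\vec e]\|$.

**Case Conv.** Equal types have the same translation, by (N1). ∎

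## 9 Conservativity and Adequacy

The theory has many auxiliary constants, and none of them is protected. We show that they contribute no normal inhabitant to a translated type.

**Lemma 23 (Normal objects).** *Let $M$ be a normal object that is well typed in $[\![\Gamma]\!]$. If its type is a product, then $M$ is an abstraction. If its type is $\mathsf{idx}$, then $M$ is a numeral. If its type is $\mathsf{var}[a]$, then $M$ is a variable. If its type is $\mathsf{el}[a]$, then $M$ has the form $\mathsf{use}[\cdots]$ or $\mathsf c[\cdots]$ for a family $c$.*

*Proof.* By confluence, a type headed by a constant is convertible neither to a product nor to a type headed by another constant. The variables of $[\![\Gamma]\!]$ and the object constants all have types headed by constants. So none of them can head an application, and $M$ is not an application. The claims follow by inversion and by inspecting the result types in the signature, with an induction for $\mathsf{idx}$. ∎

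**Theorem 24 (Conservativity of normal forms).** *Let $K$ be a classifier of a well-formed context $\Gamma$, and let $M$ be normal with $[\![\Gamma]\!]\vdash M:\|K\|$. Then $M=[\![e]\!]$ for some $e$ with $\Gamma\vdash e:K$.*

*Proof.* It suffices to find a well-formed $e$ with $M=[\![e]\!]$. Indeed, soundness and uniqueness of types then give $\|\tau(e)\|\equiv\|K\|$. Both sides are normal, so they are identical. By (N1) we get $\tau(e)\simeq K$, and Lemma 5 concludes.

We proceed by induction on $M$. By Lemma 23 there are two cases.

**Case $M=\mathsf{use}[a,x]$.** The term $x$ is a variable of $\Gamma$, by Lemma 23. Inversion and confluence give $a\equiv\underline{\ulcorner\Gamma(x)\urcorner}$. Both terms are normal, so $M=[\![x]\!]$.

**Case $M=\mathsf c[M_0,M_1,\dots,M_r]$.** The term $M_0$ is a numeral $\bar k$. We construct $e_1,\dots,e_r$ in order. Suppose that $e_1,\dots,e_{i-1}$ satisfy their premises, and that $M_l=\lambda[\![\Delta_l[\vec e]]\!].[\![e_l]\!]$ for $1\le l<i$. By (T3), the context $\Gamma,\Delta_i[\vec e]$ is well formed and $K_i[\vec e]$ is a classifier of it. By inversion and Lemma 21,

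$$[\![\Gamma]\!]\vdash M_i:\Pi[\![\Delta_i[\vec e]]\!].\,\|K_i[\vec e]\| .$$

We apply Lemma 23 once for each variable of $\Delta_i$. Each time we obtain an abstraction whose annotation is normal and convertible to the expected one, hence identical to it. So $M_i=\lambda[\![\Delta_i[\vec e]]\!].M_i'$, where $[\![\Gamma,\Delta_i[\vec e]]\!]\vdash M_i':\|K_i[\vec e]\|$. The induction hypothesis gives an $e_i$ that satisfies the $i$-th premise, with $M_i'=[\![e_i]\!]$.

In the end, $c_k(\vec e)$ is well formed and its translation is $M$. ∎

**Theorem 25 (Adequacy).** *The encoding is natural and computational. For every classifier $K$ of a well-formed context $\Gamma$, the map $[\![-]\!]$ is a bijection*

$$\{e\mid\Gamma\vdash e:K\}\ \cong\ \{M\text{ normal}\mid[\![\Gamma]\!]\vdash M:\|K\|\},$$

*and every inhabitant of $\|K\|$ reduces to exactly one term of the right-hand set. In particular, the encoding is conservative.*

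*Proof.* Codes and $N$ commute with renamings, so the encoding is natural. The terms $\|A\|$ are normal, so it is computational by confluence and (N1).

The term $[\![e]\!]$ contains no application and no constant that heads a rule, so it is normal. It is well typed by Theorem 22. The map is injective because $e$ can be read off from $[\![e]\!]$, and it is surjective by Theorem 24. The last claim follows from Theorem 18 and Propositions 16 and 19. ∎

We can now state the characterization, for an arbitrary type theory in the sense of Definition 4.

**Theorem 26 (Characterization).** *The following are equivalent.*

1. *The type theory has a natural and computational encoding in a finite confluent Dedukti theory, in which all translated types have normal forms.*
2. *It has a natural invariant.*
3. *It has a natural and computational encoding that is adequate in the sense of Theorem 25, in a finite orthogonal Dedukti theory that satisfies subject reduction and is strongly normalizing on well-typed terms.*

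*Proof.* Theorem 11 shows that 1 implies 2. Propositions 16 and 19 and Theorems 18 and 25 show that 2 implies 3. Finally, 3 is a special case of 1. ∎

## 10 Conclusion

The answer to the question of [10] depends on how much of the encoded syntax is delegated to the framework. If substitution is delegated, then confluence and normalization already exclude a universe with η for the unit type or for pairs. If only variables and binders are delegated, one construction covers every theory with a natural invariant, and no other theory has a natural and computational encoding by finite, confluent and normalizing rules.

The generic encoding programs the normalizer in the rewrite system, and all computation happens in the types of the translated terms. It determines what can be expressed, and we make no claim about its efficiency. Our negative results assume syntactic matching and confluence on all terms. They do not apply to matching modulo conversion or equations, nor to systems that are confluent only on a subset of terms, such as those studied in [12]. Theorem 8 shows that a compositional, computational and normalizing encoding of Agda, Rocq or Lean has to leave the standard setting in some such way. It remains open which of these extensions suffice, and exactly which theories have compositional encodings without them.
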